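\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}
\begin{document}
\title{A closed form for the Jack character of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed form for every term of the expansion of the Jack character of a cycle in free cumulants. This proves Lassalle's conjecture that the coefficients are values of universal symmetric functions. His $Q$-positivity conjecture follows for the terms of highest degree in $1-\alpha$. We also obtain the asymptotics of Jack characters on large dilated diagrams with $n$ boxes, for cycles of length up to order $n^{1/3}$, where a universal correction to the free cumulant appears. All proofs rest on one elementary identity between neighbouring partitions.
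\end{abstract}

\section{Notations}

The identity of Lassalle's note~\cite{La1} arose from an attempt to write shifted Jack polynomials explicitly, by means of the power sums $d_k(\lambda)$ of the contents of a partition. He later recast this problem in terms of Jack characters and free cumulants~\cite{La3}. We take it up in that form, for the character of one cycle.

We write $|\lambda|$, $l(\lambda)$ and $m_i(\lambda)$ for the weight, length and multiplicities of a partition, and $(X)_k$ for the rising factorial. Let $\alpha$ be an indeterminate and $\beta=1-\alpha$. The box $(i,j)$ has content $\alpha(j-1)-(i-1)$, and we name a box by its content. Thus $\lambda+x$ and $\lambda-a$ are obtained by adding a box $x$ and by removing a box $a$. Put
\[
\varepsilon(u)=\frac{\alpha}{u(u+\beta)},\qquad
\zeta(u)=1-\varepsilon(u)=\frac{(u-\alpha)(u+1)}{u(u+\beta)},
\]
\[
H_\lambda(z)=z\prod_{c\in\lambda}\zeta(z-c).
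\]
The product telescopes. Its zeros are the addable boxes $x$, and its poles are the points $a-\beta$ with $a$ removable. With $G=1/H_\lambda$, the \emph{free cumulants} $R_n=R_n(\lambda)$ are defined by
\[
z=\frac1{G(z)}+R(G(z)),\qquad R(y)=\sum_{n\ge2}R_ny^{n-1}.
\]
They freely generate the same algebra $A=\mathbb Q(\alpha)[R_2,R_3,\dots]$ as the $d_k(\lambda)$. We give $R_n$ the weight $n$.

Let $J_\lambda$ be the Jack symmetric function~\cite{Ma,St}. For $r\ge2$, let $\theta_r(\lambda)$ be the coefficient of $p_rp_1^{|\lambda|-r}$ in $J_\lambda$, and $0$ if $|\lambda|<r$. Let $\theta_1(\lambda)=|\lambda|$. The \emph{Jack character} of an $r$-cycle is $K_r=\alpha r\theta_r$. It belongs to $A$~\cite{La3}. Our $K_r$ and $R_n$ are those of~\cite{La3} multiplied by $\alpha$ and $\alpha^n$.

We shall use the series
\[
\kappa(u,v)=1-\sum_{p,q\ge1}R_{p+q}u^pv^q=1-uv\,\frac{R(u)-R(v)}{u-v},
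\]
\[
C=C(y)=\frac1{\kappa(y,y)},\qquad Q(y)=\log C(y)=\sum_{n\ge2}Q_ny^n,
\]
and, for $a,b\ge0$ not both zero and $k\ge1$,
\[
\ell_{ab}=C\sum_{p,q\ge1}\binom pa\binom qb R_{p+q}\,y^{p+q},\qquad
c_k=C\sum_{n\ge2}(n-1)n^kR_ny^n .
\]
We say that $\ell_{ab}$ has \emph{degree} $a+b$ and that $c_k$ has degree $k$. For a partition $\rho$ with all parts $\ge2$, put
\[
\mathcal R_\rho=\prod_{n\ge2}\frac{((n-1)R_n)^{m_n(\rho)}}{m_n(\rho)!},\qquad
\mathcal Q_\rho=\prod_{n\ge2}\frac{Q_n^{m_n(\rho)}}{m_n(\rho)!}.
\]
Sums over $\rho$ always run over such partitions. Finally $(i,j)$ always denotes a pair with $i\ge1$ and $0\le j\le i$, and $d=2i-j$.

\section{Our results}

The first result gives each correction to the approximation $K_r\approx R_{r+1}$ by a finite expression, valid for all $r$ at once.

\begin{theo}\label{T1}
There are polynomials $P_{ij}$ in the $\ell_{ab}$, with nonnegative rational coefficients, without constant term and of degree at most $2d-1$, such that
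\begin{equation}\label{main}
\sum_{r\ge1}K_ry^r=R(y)+\sum_{i,j}\alpha^{i-j}\beta^j\,(yC)^{d-1}P_{ij}.
\end{equation}
The sum of the coefficients of $P_{ij}$ is at most $(Md)^d$, where $M$ is an absolute constant.
\end{theo}

The $P_{ij}$ are produced by the explicit formula (\ref{W}) below. Let $K_r^{(i,j)}$ be the coefficient of $y^r$ in $(yC)^{d-1}P_{ij}$. It has rational coefficients and weight $r+1-d$, and
\[
K_r=R_{r+1}+\sum_{i,j}\alpha^{i-j}\beta^jK_r^{(i,j)}.
\]
Such a decomposition is unique, because for fixed $d$ the polynomials $\alpha^{i-j}(1-\alpha)^j$ are linearly independent. It is the one considered in~\cite{La3}. The next statement was conjectured there (Sections 11 and 12).

\begin{theo}\label{T2}
For each $(i,j)$ there is a symmetric function $f_{ij}$ of degree at most $4i-2j-2$, independent of $r$, such that
\[
K_r^{(i,j)}=r\sum_{|\rho|=r+1-d}(l(\rho)+d-2)!\;f_{ij}(\rho)\,\mathcal R_\rho .
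\]
For $d\ge2$ there is likewise a symmetric function $g_{ij}$, with the same bound on its degree, such that
\[
K_r^{(i,j)}=r\sum_{|\rho|=r+1-d}(d-1)^{l(\rho)}\,g_{ij}(\rho)\,\mathcal Q_\rho .
\]
\end{theo}

Theorem~\ref{T1} shows in passing that the $K_r^{(i,j)}$ are positive in the $R_n$, which is the one-part case of~\cite[Conjecture 1.2]{La3}. Lassalle also predicted positivity in the $Q_n$, which is stronger. We obtain it when $j=i$, that is, for the highest power of $\beta$ in each weight.

\begin{theo}\label{T3}
For all $i,r\ge1$, the polynomial $K_r^{(i,i)}$ has nonnegative coefficients in $Q_2,Q_3,\dots$
\end{theo}

The last result concerns long cycles. Fix a real $\alpha>0$ and a nonempty partition $\lambda$. Let $s\lambda$ be the diagram obtained by replacing each box by an $s\times s$ square. The zeros and poles of $H_\lambda$ are multiplied by $s$, so that $R_n(s\lambda)=s^nR_n(\lambda)$.

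The function $z(y)=1/y+R(y)$ of $\lambda$ solves $H_\lambda(z)=1/y$. It is algebraic, and it is not rational because $H_\lambda$ has degree at least $2$. So $R$ has a finite radius of convergence $\varrho$, and finitely many singular points $y_\nu$ on the circle $|y|=\varrho$. Each $z_\nu=z(y_\nu)$ is a zero of $H_\lambda'$. We call $\lambda$ \emph{generic} if these zeros are simple. Every rectangle is generic. For generic $\lambda$,
\[
R(y)=R(y_\nu)+2B_\nu\sqrt{1-y/y_\nu}+\cdots,\qquad B_\nu^2=\frac{H_\lambda(z_\nu)}{2H_\lambda''(z_\nu)} .
\]

\begin{theo}\label{T4}
For each $\alpha>0$ there is a function
\[
\Phi_\alpha(x)=-\frac1{\sqrt\pi\,x}-\frac\beta4-\frac{\alpha+5\beta^2}{48\sqrt\pi}\,x+\cdots,
\]
with $x\Phi_\alpha(x)$ entire, which has the following property. For every generic $\lambda$, when $r,s\to\infty$ with $r^3/s^2$ bounded,
\[
K_r(s\lambda)=\sum_\nu\Big(\frac s{y_\nu}\Big)^r\Phi_\alpha\Big(\frac{r^{3/2}}{B_\nu s}\Big)+o\big(s^{r+1}\varrho^{-r}r^{-3/2}\big).
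\]
Moreover there is $M=M(\alpha,\lambda)$ such that, for all $r,s\ge1$,
\[
|K_r(s\lambda)|\le M\,s^{r+1}\varrho^{-r}r^{-3/2}\,e^{Mr^3/s^2}.
\]
\end{theo}

The polar term of $\Phi_\alpha$ is the contribution of $R_{r+1}$. Thus the free cumulant governs the character as long as $r=o(|s\lambda|^{1/3})$. When $r$ has order $|s\lambda|^{1/3}$, the correction is given by a function which does not depend on the diagram.

Here is what was known before. For $\alpha=1$, the leading term is due to Biane~\cite{Bi} and positivity in the $R_n$ to F\'eray~\cite{Fe}. Goulden and Rattan~\cite{GR} gave an explicit form for all terms, and Do\l\k{e}ga and \'Sniady~\cite{DS} proved the analogue of Theorem~\ref{T2}, conjectured in~\cite{La2}. These two works rest on the Frobenius formula, which is specific to $\alpha=1$. Bounds for long permutations, again for $\alpha=1$, are in~\cite{FS}.

For general $\alpha$, the first terms were found by Lassalle~\cite{La3}. Do\l\k{e}ga and F\'eray~\cite{DF} proved polynomiality in $\alpha$, with degree bounds. \'Sniady~\cite{Sn} described the top-degree part for another filtration. Ben Dali and Do\l\k{e}ga~\cite{BD} proved integrality.

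Section 4 proves an identity, which Section 5 turns into a recursion. The four theorems are deduced in Sections 6 to 8.

\section{Two particular cases}

For $d=1$, formula (\ref{W}) gives $P_{11}=\ell_{01}=c_1/2$. Hence $f_{11}=1/2$ and $K_r^{(1,1)}=\frac r2Q_r$.

For $d=2$, Theorem~\ref{T2} leaves four unknown numbers in each of $f_{10}$ and $f_{22}$. They are fixed by the following values from~\cite{La3}:
\begin{align*}
K_3&=R_4+3\beta R_3+(\alpha+2\beta^2)R_2,\\
K_4&=R_5+\beta(6R_4+R_2^2)+(5\alpha+11\beta^2)R_3+\cdots,\\
K_5&=R_6+\beta(10R_5+5R_3R_2)+\alpha(15R_4+5R_2^2)+\beta^2(35R_4+10R_2^2)+\cdots.
\end{align*}
In terms of monomial symmetric functions we find
\[
24f_{10}=m_2+2m_{11}+2m_1,\qquad 24f_{22}=3m_2+4m_{11}+2m_1 .
\]
This predicts the terms $\alpha(35R_5+35R_3R_2)+\beta^2(85R_5+73R_3R_2)$ of $K_6$, in agreement with~\cite{La3}. By formula (\ref{extract}) below, the part $d=2$ of $\sum_rK_ry^r/r$ is
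\begin{equation}\label{d2}
\frac{yC}{24}\Big(\alpha\,(c_2+2c_1^2+2c_1)+\beta^2(3c_2+4c_1^2+2c_1)\Big).
\end{equation}

\section{An identity between neighbouring partitions}

Define numbers $\pi_\lambda(a)$, for $a$ removable, by
\begin{equation}\label{pi}
H_\lambda(z)=z-\alpha\sum_a\frac{\pi_\lambda(a)}{z-a+\beta}.
\end{equation}
Their sum is $|\lambda|$. We need two classical facts on Jack functions.
\begin{itemize}
\item[(a)] We have $\partial J_\lambda/\partial p_1=\sum_a\pi_\lambda(a)J_{\lambda-a}$. This is the adjoint of the Pieri formula~\cite{St}, in the form given by Kerov~\cite{Ke}.
\item[(b)] The coefficient of $p_{|\lambda|}$ in $J_\lambda$ is the product of the contents of the boxes other than $(1,1)$. This is the linear term of the evaluation formula~\cite[VI (10.25)]{Ma}.
\end{itemize}
Fact (a) gives, for all $r\ge1$,
\begin{equation}\label{down}
\sum_a\pi_\lambda(a)\,\theta_r(\lambda-a)=(|\lambda|-r)\,\theta_r(\lambda).
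\end{equation}

\begin{theo}\label{T5}
For $r\ge1$ and any box $x$ addable to $\lambda$,
\[
\theta_{r+1}(\lambda+x)-\theta_{r+1}(\lambda)=\alpha\sum_a\pi_\lambda(a)\,\frac{\theta_r(\lambda)-\theta_r(\lambda-a)}{x-a+\beta}.
\]
\end{theo}

This is a scalar counterpart of the recursion of Mickler and Moll~\cite{MM} for the eigenvectors of the Nazarov--Sklyanin operator~\cite{NS}. We give a direct proof.

\begin{proof}
Put $n=|\lambda|$. Since $\zeta(-\beta-u)=\zeta(u)$, the residue of $H_{\lambda+x}$ at $a-\beta$ gives
\begin{equation}\label{pipi}
\pi_{\lambda+x}(a)=\pi_\lambda(a)\zeta(x-a),\qquad \pi_{\lambda+x}(x)=1+\sum_a\pi_\lambda(a)\varepsilon(x-a),
\end{equation}
the second relation because the total is $n+1$. The factor $\zeta(x-a)$ vanishes exactly when $x$ is adjacent to $a$, that is, when $\lambda+x-a$ is not a partition. Such terms are omitted below.

On functions $g(\lambda,x)$ of a partition and an addable box, define
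\begin{align*}
\mathcal Mg(\lambda,x)&=\sum_a\pi_\lambda(a)\big(\zeta(x-a)\,g(\lambda-a,x)+\varepsilon(x-a)\,g(\lambda-a,a)\big),\\
Tg(\lambda,x)&=\alpha\sum_a\pi_\lambda(a)\,\frac{g(\lambda-a,a)}{x-a+\beta}.
\end{align*}
Let $g_r(\lambda,x)=\theta_r(\lambda+x)-\theta_r(\lambda)$. We must show that $g_{r+1}=Tg_r$. By (\ref{down}) and (\ref{pipi}),
\begin{align*}
\mathcal Mg_r&=\sum_a\pi_\lambda(a)\big(\zeta(x-a)\theta_r(\lambda+x-a)+\varepsilon(x-a)\theta_r(\lambda)-\theta_r(\lambda-a)\big)\\
&=(n+1-r)\,g_r .
\end{align*}

We claim that $\mathcal MT=T\mathcal M$. Both sides are sums over the removal of a box $a$ and then of a box $a'$, with weight $\alpha\,\pi_\lambda(a)\pi_{\lambda-a}(a')$. Put $\mu=\lambda-a-a'$, $u=x-a$ and $v=a-a'$. The summands of $\mathcal MTg$ and $T\mathcal Mg$ are respectively
\[
\Big(\frac{\zeta(u)}{u+v+\beta}+\frac{\varepsilon(u)}{v+\beta}\Big)g(\mu,a')
\qquad\text{and}\qquad
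\frac{\zeta(v)g(\mu,a)+\varepsilon(v)g(\mu,a')}{u+\beta}.
\]
Here $u+v+\beta\ne0$, because the box diagonally preceding $x$ becomes removable only after two other boxes are removed. By (\ref{pipi}), the product $\pi_\lambda(a)\pi_{\lambda-a}(a')\zeta(v)$ equals $\pi_\lambda(a)\pi_\lambda(a')$ if both boxes are removable from $\lambda$, and is zero otherwise. So we may exchange $a$ and $a'$ in the term containing $g(\mu,a)$. The claim then reduces to
\[
\frac{\varepsilon(v)-\varepsilon(u)}{u+v+\beta}=\frac{\varepsilon(v)}{u+\beta}-\frac{\varepsilon(u)}{v+\beta},
\]
and both sides equal $\alpha(u-v)/\big(uv(u+\beta)(v+\beta)\big)$.

Consequently $g_{r+1}$ and $Tg_r$ both satisfy $\mathcal Mg=(n-r)g$. For $n>r$ this determines the values at weight $n$ from those at weight $n-1$. Both functions vanish for $n<r$. For $n=r$, fact (b) gives $g_{r+1}=x\,\theta_r(\lambda)$, while (\ref{pi}) gives $Tg_r=(x-H_\lambda(x))\,\theta_r(\lambda)=x\,\theta_r(\lambda)$.
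\end{proof}

We now rewrite this identity inside $A$. Regard $H(v)=v+O(1/v)$ as a series with coefficients in $A$. The coefficients of $\log(H(v)/v)$ freely generate $A$. Let $S_z$ be the algebra morphism defined by
\[
H(v)\longmapsto H(v)\,\zeta(v-z),
\]
where $\zeta(v-z)$ is expanded in powers of $1/v$. It translates the generators by polynomials in $z$. Hence the $S_z$ are invertible and commute. For $f\in A$ we have $f(\lambda+x)=(S_xf)(\lambda)$ and $f(\lambda-a)=(S_a^{-1}f)(\lambda)$.

Let $p(z)=(1-S_{z+\beta}^{-1})\theta_r\in A[z]$. By (\ref{pi}), the product $H_\lambda(z)p(z)$ equals its polynomial part minus
\[
\alpha\sum_a\pi_\lambda(a)\,\frac{\theta_r(\lambda)-\theta_r(\lambda-a)}{z-a+\beta}.
\]
By (\ref{down}) this sum is $K_r/z+O(z^{-2})$. By Theorem~\ref{T5}, the polynomial part agrees with $(S_z-1)\theta_{r+1}$ at every addable box $z=x$. So the coefficients of their difference vanish on all $\lambda$ with $l$ distinct parts, for $l$ large. On partitions of length at most $l$ these coefficients are polynomials in $\lambda_1,\dots,\lambda_l$, so they vanish identically. Thus
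\[
H(z)\,(1-S_{z+\beta}^{-1})\theta_r=(S_z-1)\theta_{r+1}-K_r/z+O(z^{-2}).
\]
Put
\[
X_z=S_z^{-1}-1,\quad Y_z=1-S_z,\quad \Theta=-\sum_{r\ge1}\theta_ry^r,\quad W=\sum_{r\ge1}K_ry^r.
\]
We multiply by $y^{r+1}G(z)$ and sum over $r$. Using $(S_z-1)\theta_1=1$ and $G(z)=1/z+O(z^{-3})$, we obtain
\begin{equation}\label{key}
G(z)\,Y_z\Theta=y\,X_{z+\beta}\Theta+\frac yz+\frac{yW}{z^2}+O(z^{-3}).
\end{equation}

\section{The general method}

We treat (\ref{key}) as one treats the loop equations of a $\beta$-ensemble~\cite{CE,BGG}, by pairing it with test functions. Nothing from that theory is needed.

For $m\ge1$ let $\mathcal T_m=A[[y,z_1^{-1},\dots,z_m^{-1}]]$, and write $G_k=G(z_k)$. The \emph{order} of a series is its least total degree in $y,z_1^{-1},\dots,z_m^{-1}$, or equivalently in $y,G_1,\dots,G_m$. Let $\Res$ extract the coefficient of $(z_1\cdots z_m)^{-1}$. For $f\in\mathcal T_m$ define two elements of $A[[y]]$:
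\begin{align*}
\langle f\rangle&=\Res\big(f\cdot X_{z_1}X_{z_2}\cdots X_{z_m}\Theta\big)+\delta_{m,1}\,f|_{z_1=\infty},\\
[f]&=\Res\big(f\cdot Y_{z_1}X_{z_2}\cdots X_{z_m}\Theta\big)+\delta_{m,1}\,f|_{z_1=\infty}.
\end{align*}
The operators act on $\Theta$ only, and give polynomials in the $z_k$ at each power of $y$. Both brackets are symmetric in $z_2,\dots,z_m$, so we may renumber these variables freely. We extend the brackets additively to $\bigoplus_m\mathcal T_m$.

For a series $\phi$ in $1/z$, define the \emph{divided difference}
\[
\partial\phi(z,z')=-\frac{\phi(z)-\phi(z')}{z-z'},\qquad D\phi(z)=\partial\phi(z,z)=-\phi'(z).
\]
It sends $1$ to $0$ and $z^{-n-1}$ to $\sum_{a+b=n}z^{-a-1}z'^{-b-1}$. We define the following operators on $\mathcal T_m$.
\begin{itemize}
\item $\partial$ is the divided difference in $z_1$, with new variable $z_{m+1}$.
\item $\tau=e^{\beta D}$ replaces $z_1$ by $z_1-\beta$.
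\item For $k\ge2$, $\partial_k^w$ is the divided difference in $z_k$, with the new variable set equal to $w$. We put
\[
E_kf=\alpha\,\partial_k^{z_1}\partial_k^{z_1-\beta}f,\qquad
E_k'f=\alpha\,\big(\partial_k^{z_1-\beta}f\big)\big|_{z_k=z_1}.
\]
Thus $E_k'$ removes the variable $z_k$.
\item $\Gamma=\Big(\prod_{k=2}^m(1+E_k')(1-E_k)^{-1}\Big)\,\tau$.
\end{itemize}
Each divided difference raises the order by at least one, so $\Gamma$ is well defined.

\begin{lem}
For $f\in\mathcal T_m$ we have
\[
\langle f\rangle=[(1+\partial)f]\qquad\text{and}\qquad [G_1f]=y\,\langle\Gamma f\rangle.
\]
If $f$ has order at least $N$, then $[f]=O(y^N)$.
\end{lem}

\begin{proof}
For a polynomial $p$ we have $\Res\,\phi(z)p(z,z)=\Res\,\partial\phi(z,z')p(z,z')$, as one checks on monomials. The first relation therefore follows from $X_z=Y_z+Y_zX_z$.

For the second, write $z=z_1$, and apply $\prod_{k\in I}S_{z_k}^{-1}$ to (\ref{key}), with $I\subset\{2,\dots,m\}$. This multiplies $G(z)$ by $\prod_{k\in I}\zeta(z-z_k)=1+O(z^{-2})$. We divide by that product and take the alternating sum over $I$. With $\omega_k=1/\zeta(z-z_k)$ we get
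\[
G(z)\,Y_z\prod_{k\ge2}X_{z_k}\,\Theta
=y\,X_{z+\beta}\prod_{k\ge2}\big(\omega_kX_{z_k}+\omega_k-1\big)\,\Theta+\delta_{m,1}\frac yz+O(z^{-2}).
\]
Multiply by $f$, take residues, and replace $z$ by $z-\beta$ on the right. Then $f$ becomes $\tau f$, and $\omega_k$ becomes
\[
\sum_{n\ge0}\Big(\frac{\alpha}{(z-z_k)(z-\beta-z_k)}\Big)^n .
\]
With $1/(w-u)$ expanded in nonnegative powers of $u$, a check on monomials gives
\[
\Res_u\frac{\phi(u)p(u)}{w-u}=\Res_u\,\partial\phi(u,w)\,p(u),\qquad
\Res_u\,\partial\phi(u,w)=\phi(w)-\phi(\infty).
\]
By the first formula, the term $\omega_kX_{z_k}$ acts on $\tau f$ as $(1-E_k)^{-1}$. By the second, $\Res_{z_k}E_k=E_k'$, so the term $\omega_k-1$ acts as $E_k'(1-E_k)^{-1}$. When $m=1$, the term $y/z$ supplies the value at infinity in $y\langle\Gamma f\rangle$. When $m\ge2$, the component of $\Gamma f$ in $\mathcal T_1$ vanishes at infinity. This proves the second relation.

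The last assertion follows by induction on $N$. Write $f=f|_{z_1=\infty}+G_1f_1$, where $f_1$ has order at least $N-1$. The bracket of the first term is that term itself or zero, and $[G_1f_1]=y[(1+\partial)\Gamma f_1]$.
\end{proof}

The decisive step is to expand around $G_1=y$ instead of $G_1=0$. Put
\[
V=(1+\partial)\Gamma-1,\qquad \nabla f=y\,\frac{f-f|_{G_1=y}}{G_1-y}.
\]
Let $\ev f=f|_{G_1=y}$ for $f\in\mathcal T_1$, and $\ev f=0$ for $f\in\mathcal T_m$ with $m\ge2$. The Lemma gives $[(G_1-y)f]=y[Vf]$, hence $[f]=\ev f+[V\nabla f]$. The operator $V$ raises the order and $\nabla$ does not lower it. So we may iterate, and
\begin{equation}\label{iter}
[f]=\sum_{n\ge0}\ev\,(V\nabla)^nf .
\end{equation}

Multiplying (\ref{key}) by $z$ and taking the residue gives $yW=[z_1G_1-1]=[G_1R(G_1)]$. Now
\[
G_1R(G_1)=G_1R(y)+(G_1-y)\chi,\qquad \chi=\frac{1-\kappa(y,G_1)}y\in\mathcal T_1,
\]
and $[G_1]=y$. We have proved the following formula.

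\begin{theo}\label{T6}
The generating function of the Jack characters of cycles is
\begin{equation}\label{W}
\sum_{r\ge1}K_ry^r=R(y)+\sum_{n\ge0}\ev\,(V\nabla)^nV\chi .
\end{equation}
\end{theo}

\section{Proof of Theorem~\ref{T1}}

Write $G_k=y(1+x_k)$ and $\ell(x,x')=\sum\ell_{ab}x^ax'^b$, so that $C\kappa(G_1,G_2)=1-\ell(x_1,x_2)$. We have $z_1-z_2=(1/G_1-1/G_2)\,\kappa(G_1,G_2)$. In the variables $x_k$ the basic operations are therefore
\begin{equation}\label{ops}
\partial\phi=yC\,\frac{(1+x)(1+x')}{1-\ell(x,x')}\cdot\frac{\phi(x)-\phi(x')}{x-x'},\qquad
\nabla f=\frac{f-f|_{x_1=0}}{x_1},
\end{equation}
and $\ev$ is the constant term in $x_1$. Next, the series
\[
G_1G_2\,\frac{\kappa(y,G_2)-\kappa(y,G_1)}{G_1-G_2}=\sum_{p,q,q'\ge1}R_{p+q+q'-1}\,y^pG_1^qG_2^{q'}
\]
is symmetric in $y,G_1,G_2$. Exchanging $y$ and $G_1$ in it, we find
\begin{equation}\label{Psi}
\partial\chi=\frac{G_2}{G_2-y}\Big(\frac{\kappa(G_1,y)}{\kappa(G_1,G_2)}-1\Big)
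=\frac{1+x_2}{x_2}\cdot\frac{\ell(x_1,x_2)-\ell(x_1,0)}{1-\ell(x_1,x_2)} .
\end{equation}

Expand $V$ in powers of $\alpha$ and $\beta$, writing every shift by $\beta$ as $e^{\beta D}$. Each term is a rational number in $(0,1]$, times a monomial $\alpha^g\beta^j$, times a composition of divided differences and identifications of variables. It contains at least one divided difference. By inspection of $\partial$, $\beta D$, $E_k$ and $E_k'$, their number is $2g+j$ plus the increase in the number of variables.

A term of (\ref{W}) begins and ends with one variable. If it carries $\alpha^{i-j}\beta^j$, it thus contains exactly $d$ divided differences and at most $d-1$ operators $\nabla$. In particular there are finitely many such terms. The first divided difference produces (\ref{Psi}), and each of the others contributes a factor $yC$.

Remove these factors, and regard the $\ell_{ab}$ as indeterminates. Define $P_{ij}$ as the sum of the resulting terms. Then (\ref{main}) holds. The series (\ref{Psi}) has nonnegative coefficients and vanishes when all $\ell_{ab}$ do. Both properties are preserved by (\ref{ops}), so $P_{ij}$ has them too.

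Say that a series has \emph{excess} at most $e$ if the coefficient of every monomial of degree $n$ in the $x_k$ has degree at most $n+e$ in the $\ell_{ab}$. The series (\ref{Psi}) has excess at most $1$. Each operation (\ref{ops}) raises this bound by $1$, and there are at most $2d-2$ of them. Hence $P_{ij}$ has degree at most $2d-1$.

It remains to bound $P_{ij}$ when all $\ell_{ab}=1$. Each operation lowers the degree in the $x_k$ by at most one. So monomials of degree greater than $2d$ never contribute, and we discard them at every stage. Measure a series by its value when all $x_k=1/10$. At that point $\ell(x,x')<1/4$. Identifying variables does not change this size, $\ev$ does not increase it, and $\nabla$ multiplies it by at most $10$. A divided difference multiplies the size of a monomial by at most $20$ times its degree in the variable concerned.

A term is determined by listing its divided differences, each with its variable and with a label from a fixed finite set. The label records the role of the divided difference inside $\partial$, $\tau$, $E_k$ or $E_k'$, and whether $\nabla$ is applied just before. For fixed labels, summing over the choice of variable costs a factor at most $20\cdot2d$ at each step. The total is therefore at most $(Md)^d$. \qed

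\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T2}]
The case $d=1$ was seen in Section 3, so let $d\ge2$. For $n\ge1$,
\[
\sum_{\substack{p+q=n\\p,q\ge1}}\binom pa\binom qb=\binom{n+1}{a+b+1}-\delta_{a,0}\binom nb-\delta_{b,0}\binom na .
\]
The right side is a polynomial in $n$ of degree $a+b+1$ which vanishes at $0$ and $1$. So $\ell_{ab}$ is a linear combination of $c_1,\dots,c_{a+b}$, and $P_{ij}$ is a polynomial of degree at most $2d-1$ in the $c_k$.

For a partition $\mu$ of length $p$, let $\widetilde m_\mu(\rho)=\sum\rho_{k_1}^{\mu_1}\cdots\rho_{k_p}^{\mu_p}$, summed over distinct indices. These functions form a basis of the symmetric functions. From $C^n=\sum_\rho(n)_{l(\rho)}\mathcal R_\rho\,y^{|\rho|}$ we get, for $n\ge1$,
\begin{equation}\label{extract}
C^n\,c_{\mu_1}\cdots c_{\mu_p}=\sum_\rho\frac{(l(\rho)+n-1)!}{(p+n-1)!}\;\widetilde m_\mu(\rho)\,\mathcal R_\rho\,y^{|\rho|}.
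\end{equation}
Hence there is a symmetric function $h$ of degree at most $2d-1$ such that
\[
K_r^{(i,j)}=\sum_{|\rho|=r+1-d}(l(\rho)+d-2)!\;h(\rho)\,\mathcal R_\rho .
\]
We must show that $h(\rho)$ is divisible by $r=|\rho|+d-1$. For this we differentiate the series $F=-\alpha\Theta=\sum_rK_ry^r/r$ with respect to a fixed cumulant $R_k$.

The operator $\log S_z=-\log(1+X_z)$ is the derivation sending $\log H(v)$ to $\log\zeta(v-z)$. If $\psi$ vanishes at infinity, then $\Res_z\psi(z)(v-z)^{-n-1}=D^n\psi(v)/n!$. So the derivation $\Res_z\psi(z)\log S_z$ sends $\log H$ to $-\alpha D\,b(D)\psi$, where
\[
b(D)=1+\sum_{(g,j')\ne(0,0)}b_{gj'}\,\alpha^g\beta^{j'}D^{2g+j'},\qquad b_{gj'}\in\mathbb Q .
\]
On the other hand, differentiating $z=1/G+R(G)$ gives
\[
\frac{\partial\log H}{\partial R_k}=-G^kC(G)=-\frac{DG^{k-1}}{k-1}.
\]
With $\psi=b(D)^{-1}G^{k-1}/(k-1)$, our derivation is thus $\alpha\,\partial/\partial R_k$. Applying it to $-\Theta$, we obtain
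\[
\frac{\partial F}{\partial R_k}=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,\langle\partial^{\,n-1}\psi\rangle .
\]

We evaluate the right side by the Lemma and (\ref{iter}). As in Section 6, finitely many terms carry $\alpha^{i-j}\beta^j$, and each of them applies exactly $d$ divided differences to $y^{k-1}(1+x_1)^{k-1}$. Their sum is $y^{k-1}(yC)^d$ times a polynomial in $c_1,c_2,\dots$. We may identify the coefficients of $\alpha^{i-j}\beta^j$ on both sides, by comparing weights as in Section 2.

Now $\partial\mathcal R_{\rho\cup k}/\partial R_k=(k-1)\mathcal R_\rho$. By (\ref{extract}), for every $k\ge2$ the quotient
\[
\frac{h(\rho_1,\dots,\rho_l,k)}{\rho_1+\cdots+\rho_l+k+d-1}
\]
agrees with a polynomial in $\rho_1,\dots,\rho_l$ at all integers $\ge2$. Take $l\ge2d$. Then $h$, in $l+1$ variables, vanishes on infinitely many parallel slices of the hyperplane $p_1+d-1=0$, hence on the whole hyperplane. The number of variables exceeds the degree, so $h=(p_1+d-1)f_{ij}$ as symmetric functions. The degree of $f_{ij}$ is at most $2d-2=4i-2j-2$. This is the first formula.

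Reading (\ref{extract}) backwards, $\sum_rK_r^{(i,j)}y^r/r$ is $(yC)^{d-1}$ times a polynomial of degree at most $2d-2$ in the $c_k$. Put $q_k=(y\,d/dy)^kQ$, of degree $k$. Then $c_k=-e^Q(y\,d/dy)^ke^{-Q}$ is a polynomial of degree $k$ in $q_1,\dots,q_k$. The second formula follows from
\[
C^n\,q_{\mu_1}\cdots q_{\mu_p}=\sum_\rho n^{l(\rho)-p}\,\widetilde m_\mu(\rho)\,\mathcal Q_\rho\,y^{|\rho|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
A term of (\ref{W}) without any factor $\alpha$ contains no $E_k$ or $E_k'$. It cannot lose a variable, so it never gains one. The sum of these terms is
\[
\sum_{n\ge0}\ev\,\big((e^{\beta D}-1)\nabla\big)^n(e^{\beta D}-1)\chi .
\]
Put $G=G_1=y+g$. Call a power series in $y$ and $g$ \emph{positive} if its coefficients are polynomials in the $Q_n$ with nonnegative coefficients. This property is preserved by $\nabla$, by $\ev$ and by $D=G^2e^{Q(G)}\,d/dg$. So it suffices to show that $D\chi$ is positive.

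By (\ref{Psi}) we have $D\chi=G^2w/g^2$, where
\[
w=\frac gG\,\big(\kappa(y,G)\,C(G)-1\big).
\]
This is a power series, because the bracket is divisible by $G$. Now $g\,\kappa(y,G)/G=y\,(z(y)-z(G))$, and its derivative in $g$ is $y/(G^2C(G))$. The derivative of $g/G$ is $y/G^2$. Hence
\[
\frac{dw}{dg}=Q'(G)\,w+g\sum_{n\ge2}nQ_nG^{n-2},\qquad w|_{g=0}=0 .
\]
Solving in powers of $g$ shows that $w$ is positive and divisible by $g^2$.
\end{proof}

\section{Long cycles}

We prove Theorem~\ref{T4}. All series are evaluated at $\lambda$. The letter $M$ denotes constants which depend only on $\alpha$ and $\lambda$. Let $W_0=R(y)$, and for $d\ge1$ let $W_d$ be the sum of the terms of (\ref{main}) with $2i-j=d$. Write $w_{d,r}$ for the coefficient of $y^r$ in $W_d$. Since the $P_{ij}$ have no constant term, $w_{d,r}=0$ for $d>r$. By homogeneity,
\begin{equation}\label{sum}
K_r(s\lambda)=\sum_{d=0}^rs^{r+1-d}\,w_{d,r}.
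\end{equation}

\emph{A bound uniform in $d$.} Let $\sigma(y)=\min_\nu|1-y/y_\nu|$. For small $\eta>0$, the function $R$ is analytic on the disc $|y|\le(1+2\eta)\varrho$, slit outwards from each $y_\nu$. On this domain $1/C=1-y^2R'(y)=1/H_\lambda'(z(y))$ has no zero, since $z(y)$ is not a finite pole of $H_\lambda$. By genericity,
\[
|R'|\le M\sigma^{-1/2},\qquad |C|\le M\sigma^{1/2}.
\]
Let $\Delta$ be the disc $|y|\le(1+\eta)\varrho$ with the points $y_\nu$ and the sectors $|\arg(y/y_\nu-1)|<\pi/4$ removed. Take $y\in\Delta$, and $|x|,|x'|$ at most a small fixed multiple of $\sigma(y)$. The segment joining $y(1+x)$ and $y(1+x')$ then lies in the slit disc, and $\sigma$ is comparable to $\sigma(y)$ on it. So $1-\ell(x,x')=C\,\kappa(y(1+x),y(1+x'))$ is bounded. Cauchy's estimate gives $|\ell_{ab}|\le(M/\sigma)^{a+b}$. By Theorem~\ref{T1},
\begin{equation}\label{bound}
|W_d(y)|\le(Md)^d\,\sigma(y)^{-(3d-1)/2}\qquad(y\in\Delta,\ d\ge1).
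\end{equation}

For $1\le d\le r$ we compute $w_{d,r}$ by Cauchy's formula, on the boundary of the set $\{y\in\Delta:\sigma(y)\ge\eta d/2r\}$. On the small arcs, of length $O(d/r)$, we have $|y|\ge\varrho(1-\eta d/2r)$. On the segments we have $|y|\ge\varrho(1+\sigma/\sqrt2)$. On the remaining arcs $|y|=(1+\eta)\varrho$. Thus $\int|y|^{-r-1}|dy|\le M^d\varrho^{-r}/r$, and (\ref{bound}) gives
\begin{equation}\label{unif}
|w_{d,r}|\le M^d\,d^{-d/2}\,r^{3(d-1)/2}\,\varrho^{-r}.
\end{equation}

\emph{Asymptotics for fixed $d$.} Put $t=1-y/y_\nu$. As $t\to0$ in $\Delta$, up to factors $1+O(t^{1/2})$,
\[
yC\sim t^{1/2}/B_\nu,\qquad c_k=-C\,(y\,d/dy)^kC^{-1}\sim-(1/2)_k\,t^{-k}.
\]
For $d\ge1$, write $\sum_{2i-j=d}\alpha^{i-j}\beta^jP_{ij}$ as a polynomial in the $c_k$. Let $a_d$ be the value of its part of degree $2d-1$ at $c_k=-(1/2)_k$. This number depends only on $\alpha$ and $d$, and
\[
W_d=B_\nu^{1-d}\,t^{-(3d-1)/2}\big(a_d+O(t^{1/2})\big).
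\]
With $a_0=2$, the same holds for $d=0$ up to an additive constant. The transfer theorem of singularity analysis~\cite[Theorem VI.5]{FSe} gives, as $r\to\infty$,
\begin{equation}\label{fixed}
w_{d,r}=r^{3(d-1)/2}\Big(\frac{a_d}{\Gamma(\frac{3d-1}2)}\sum_\nu B_\nu^{1-d}y_\nu^{-r}+o(\varrho^{-r})\Big),
\end{equation}
where $\Gamma$ now denotes Euler's function.

\emph{Conclusion.} Define
\[
\Phi_\alpha(x)=\sum_{d\ge0}\frac{a_d}{\Gamma(\frac{3d-1}2)}\,x^{d-1}.
\]
By (\ref{bound}) we have $|a_d|\le(Md)^d$ for $d\ge1$, so $x\Phi_\alpha(x)$ is entire. Section 3 gives $a_1=-\beta/4$. Applying $y\,d/dy$ to (\ref{d2}) gives $a_2=-(\alpha+5\beta^2)/64$. These values yield the stated coefficients.

Divide (\ref{sum}) by $s^{r+1}\varrho^{-r}r^{-3/2}$. The term $d=0$ is bounded, by (\ref{fixed}). For $d\ge1$ the term is at most $(Mr^{3/2}/s)^d\,d^{-d/2}$, by (\ref{unif}). Summing over $d$ gives the uniform bound of the theorem. When $r^{3/2}/s$ is bounded, these majorants are summable uniformly in $r$ and $s$. We may then apply (\ref{fixed}) term by term, which gives the asymptotic formula. \qed

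\section{Motivations and perspectives}

The program behind~\cite{La1,La3} asks for the coefficients of Jack polynomials as explicit functions of the diagram. For one cycle, Theorem~\ref{T6} gives such a formula, and Theorem~\ref{T2} reduces each family $(K_r^{(i,j)})_{r\ge1}$ to finitely many numbers. Three questions are not settled here.

First, we have not proved $Q$-positivity for $j<i$. These terms involve $1/\kappa(u,v)$ with $u\ne v$, which is not positive in the $Q_n$. Its coefficient of $uv^3$ is $R_4=Q_4/3-Q_2^2/6$. A proof along our lines would need cancellations between different terms of (\ref{W}).

Second, we have treated only one cycle. Lassalle also formulated conjectures for arbitrary cycle types~\cite[Section 14]{La3}.

Third, we know $\Phi_\alpha$ only through its series. We expect that $\Phi_\alpha(-T^{3/2}/\sqrt2)$ is the expected trace at time $T$ of the stochastic Airy semigroup of Gorin and Shkolnikov~\cite{GS}, with Dyson parameter $2/\alpha$. For $\alpha=1$ this trace is $\sqrt{2/\pi}\,T^{-3/2}e^{T^3/96}$, which agrees with the three coefficients in Theorem~\ref{T4}. We have no proof of this identification.

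\end{document}
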